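# Deepest stop bands in quasi-one-dimensional stratified waveguides: graded structure versus correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how deep a stop band can be made by weakly perturbing the spacings of identical bars in a stratified waveguide. For a given mean-square perturbation, the transmittance of *N* bars, averaged over a frequency window, cannot decay faster than exp(−2ΓN) to leading order, with an explicit Γ. A graded modulation attains this limit at every frequency of the window. For statistically homogeneous arrays, including all designs based on correlated disorder, the best possible decay is exp(−ΓN). The graded array therefore gives the same attenuation with half as many bars. The loss of a factor of two is due to resonances, and it occurs for any correlations and any strength of disorder. We also find how the total transmittance of a randomly stratified waveguide depends on the number of modes. All results are analytical.

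## I. INTRODUCTION

Layered structures with intentionally correlated disorder have been studied as filters for microwaves, light and electrons. For weak disorder the inverse localization length is proportional to the power spectrum of the disorder [1–3]. Suitable correlations can therefore strengthen the localization in chosen frequency windows [4]. Dietz *et al.* [5] realized this idea in a multimode waveguide loaded with identical brass bars. By perturbing the spacings of 26 bars they opened *correlation gaps* at the predicted positions. Recent work has concentrated on the transparent windows of correlated media [6,7]. Here we ask how deep the opaque windows can be, and whether correlated disorder is the best way to make them.

The localization length gives the transmittance at one fixed frequency, $T\approx e^{-2L/L_{loc}}$. This background is known to be pierced by resonances, and a state in the middle of the sample gives a high peak of width about $e^{-L/L_{loc}}$ [8,9]. For independent disorder, a rigorous description of such states was given in Ref. [10]. For general structures, the integrated transmittance tends to zero exactly when the window contains no absolutely continuous spectrum [11]. On the design side, chirped mirrors are well understood within coupled-wave and WKB theory [12,13], and sum rules bound the attenuation by the amount of material [14,15]. To our knowledge, the best homogeneous design has not been compared sharply with the best design overall.

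In this paper we make that comparison for the model of Ref. [5]. We derive a sum rule valid for every weakly perturbed array (Sec. IV). We then show that a graded array reproduces the localization-length formula of Ref. [5] uniformly in frequency, with no resonances (Sec. V). Next we prove that every homogeneous array loses half of the exponent (Sec. VI). Together these facts give both optima (Sec. VII). The idea of chirping and the resonance picture for independent disorder are not new. The new results are the two sharp optima, the leakage bound for arbitrary correlations, and the dependence on the number of modes.

## II. MODEL AND BASIC EQUATIONS

We adopt the effective Kronig–Penney description of Ref. [5]. In a stratified waveguide of width $w$ the modes do not mix. The $n$th mode sees a one-dimensional array at the wave number $k=k_n=\sqrt{k_{\rm tot}^2-(\pi n/w)^2}$, and its fields obey

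$$u'=k\mu v,\qquad v'=-k\varepsilon u. \tag{2.1}$$

In air $\varepsilon=\mu=1$. In a bar they are positive constants, with $n_b=\sqrt{\varepsilon\mu}$, $Z=\sqrt{\mu/\varepsilon}$ and $\alpha_\pm=(Z\pm Z^{-1})/2$. The $j$th cell is an air gap of thickness $d_a+\varrho_j$ followed by a bar of thickness $d_b$. We set $d_a+d_b=1$ and assume that all gaps lie between two fixed positive numbers.

Let $M_N(k)$ be the transfer matrix of $N$ cells. It is real and unimodular for real $k$. The flux-normalized transmittance is $T_N=1/\cosh^2\ln\|M_N\|$, so that

$$\|M_N\|^{-2}\le T_N\le 4\|M_N\|^{-2}. \tag{2.2}$$

A *window* $I$ is an open interval whose closure lies in $(0,k_{\rm tot})$. We characterize it by the average

$$\overline T_N=\frac1{|I|}\int_I T_N(k)\,dk .$$

For complex $k$, Eq. (2.1) gives the flux identity

$$\frac{d}{dx}\,{\rm Im}(u\bar v)={\rm Im}\,k\;\big(\varepsilon|u|^2+\mu|v|^2\big). \tag{2.3}$$

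We call an array *homogeneous* if $\varrho_j$ is a stationary ergodic sequence. This includes white noise, bounded sequences generated by the convolution method, and periodic or quasi-periodic modulations. At each fixed $k$ one then has, with probability one,

$$\frac1N\ln\|M_N(k)\|\to\gamma(k)\equiv L_{loc}^{-1}(k). \tag{2.4}$$

The infinite array defines a self-adjoint problem for $k$, and its spectrum $\Sigma$ is nonrandom [16,17].

Below, $C$ and $c$ are positive constants independent of $N$. In Secs. IV and V they are also independent of the perturbation strength. A subscript shows an additional dependence.

## III. PERIODIC STRUCTURE

For $\varrho_j=0$ the Bloch phase $\kappa$ satisfies

$$\cos\kappa=\cos(kd_a)\cos(n_bkd_b)-\alpha_+\sin(kd_a)\sin(n_bkd_b). \tag{3.1}$$

Inside a band there are two Bloch waves, and they are analytic in $k$ near the real axis. In their basis the matrix of a perturbed cell is exactly

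$$W_j=R(\kappa)\,e^{k\varrho_jJ},\qquad R(\theta)=e^{i\theta\tau_3},\qquad J=\begin{pmatrix}ip&\beta\\ \tilde\beta&-ip\end{pmatrix}. \tag{3.2}$$

Here $\tau_{1,3}$ are Pauli matrices, and $J^2=-1$ gives $p^2-\beta\tilde\beta=1$. For real $k$, $p$ is real and $\tilde\beta=\bar\beta$.

Comparing the trace of Eq. (3.2) with Eq. (3.1), we find

$$p\sin\kappa=\sin(kd_a)\cos(n_bkd_b)+\alpha_+\cos(kd_a)\sin(n_bkd_b).$$

Hence the coupling between the Bloch waves is

$$f^2(k)\equiv k^2\beta\tilde\beta=\frac{\alpha_-^2k^2\sin^2(n_bkd_b)}{\sin^2\kappa}. \tag{3.3}$$

In this notation, the inverse localization length used in Ref. [5] for disorder of variance $\sigma^2$ and power spectrum $\mathcal K$ is

$$\gamma_0(k)=\tfrac12\sigma^2f^2(k)\,\mathcal K(2\kappa). \tag{3.4}$$

We order the waves so that the second has ${\rm Im}(u\bar v)>0$ and the first has ${\rm Im}(u\bar v)<0$. These signs persist for small $y={\rm Im}\,k>0$. Equation (2.3) then gives $|e^{2i\kappa}|\le e^{-cy}$, and in particular $\kappa'>0$.

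We call a window *regular* if its closure lies inside a band and contains neither the band center ($\cos\kappa=0$) nor a Fabry–Pérot resonance ($f=0$). For such a window we define

$$\Gamma=\frac{\pi\sigma^2}{4}\left(\int_I\frac{\kappa'(k)}{f^2(k)}\,dk\right)^{-1}. \tag{3.5}$$

## IV. SUM RULE

We first limit what any array can do. Let $|\varrho_j|\le\varrho_*$ with $\varrho_*$ small, and introduce the periodogram

$$S_N(q)=\frac1N\Big|\sum_{j=1}^N\varrho_je^{iqj}\Big|^2 .$$

**Statement 1.** *For every smooth $h$ with compact support inside a band, and every such array,*

$$\left|\int h\left[\frac1N\ln\|M_N\|-\frac12f^2S_N(2\kappa)\right]dk\right|\le C_h\left(\varrho_*^3+\frac1N\right). \tag{4.1}$$

This is a local counterpart, for a periodic background, of the nonlinear Parseval identity [18]. It requires no randomness and no restriction on $N\varrho_*^2$.

To prove it, take ${\rm Im}\,k=y\ge0$ and write $W_j\cdots W_1(0,1)^{T}=\zeta_j\,(z_j,1)^T$. By Eq. (2.3) this solution keeps ${\rm Im}(u\bar v)>0$, so its direction stays away from that of the first Bloch wave. Thus $\zeta_j\ne0$ and $|z_j|\le C$. With $s_j=k\varrho_j$, Eq. (3.2) gives

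$$\frac{\zeta_j}{\zeta_{j-1}}=e^{-i\kappa}\big[\cos s_j+(\tilde\beta z_{j-1}-ip)\sin s_j\big], \tag{4.2}$$

$$z_j=e^{2i\kappa}\,\frac{z_{j-1}(\cos s_j+ip\sin s_j)+\beta\sin s_j}{\cos s_j+(\tilde\beta z_{j-1}-ip)\sin s_j}. \tag{4.3}$$

The second relation has the form

$$z_j=e^{2i\kappa}(z_{j-1}+\beta s_j)+O(\varrho_*|z_{j-1}|+\varrho_*^2),\qquad z_0=0 .$$

Summing the geometric series with $|e^{2i\kappa}|\le e^{-cy}$, we first get $|z_j|\le C\varrho_*/y$. Using this bound in the error term, we then get

$$z_{j-1}=\beta\sum_{l<j}s_le^{2i\kappa(j-l)}+O(\varrho_*^2/y^2).$$

The logarithm of the square bracket in Eq. (4.2) equals

$$-ips_j+\tilde\beta s_jz_{j-1}+\tfrac12\beta\tilde\beta s_j^2+O(\varrho_*^2|z_{j-1}|+\varrho_*^3).$$

Consequently,

$$\frac{\ln\zeta_N}{N}=-i\kappa-\frac{ipk}{N}\sum_j\varrho_j+\frac{f^2}{N}\Big[\frac12\sum_j\varrho_j^2+\sum_{l<j}\varrho_j\varrho_le^{2i\kappa(j-l)}\Big]+E(k). \tag{4.4}$$

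The remainder $E$ is analytic for small $y>0$, continuous down to $y=0$, and obeys $|E|\le C\varrho_*^3/y^2$.

On the real axis $\ln|\zeta_N|=\ln\|M_N\|+O(1)$, and the real part of the explicit terms in Eq. (4.4) is $\frac12f^2S_N(2\kappa)$. It remains to bound $\int hE\,dk$. We extend $h$ to the upper half-plane as $\tilde h=(h+iyh'-\frac12y^2h'')\chi(y)$, where $\chi$ is a smooth cutoff equal to one near $y=0$. Then $|\bar\partial\tilde h|\le C_hy^2$, and Stokes' formula gives

$$\Big|\int hE\,dk\Big|\le2\iint|\bar\partial\tilde h|\,|E|\le C_h\varrho_*^3 .$$

This proves Eq. (4.1).

Now let $I$ be regular, and suppose $N^{-1}\sum\varrho_j^2\le\sigma^2$, so that $\int_0^\pi S_N\,dq\le\pi\sigma^2$. Given $\delta>0$, choose a smooth $h\ge0$ supported in $I$ with

$$\int h\,dk=1,\qquad h\le(1+\delta)\,\frac{\kappa'f^{-2}}{\int_I\kappa'f^{-2}dk}.$$

On $I$ the phase $2\kappa$ covers only part of one half-period of $S_N$. Therefore

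$$\frac1N\int h\ln\|M_N\|\,dk\le(1+\delta)\Gamma+C_\delta\left(\varrho_*^3+\frac1N\right). \tag{4.5}$$

For a homogeneous array with $\langle\varrho_j^2\rangle\le\sigma^2$, we average Eq. (4.1) over the ensemble and let $N\to\infty$. The same argument gives

$$\int h\gamma\,dk\le(1+\delta)\Gamma+C_\delta\varrho_*^3. \tag{4.6}$$

## V. GRADED STRUCTURE

Let $\mathcal K\ge0$ be any continuous, even, $2\pi$-periodic power spectrum with $\int_0^\pi\mathcal K\,dq=\pi$ that vanishes near $0$ and $\pi$. Instead of spreading all its harmonics over the whole sample, we place them one after another:

$$\varrho_j=\sqrt2\,\sigma\cos\phi_j,\qquad\phi_{j+1}=\phi_j+q_j,\qquad\int_0^{q_j}\mathcal K\,dq=\frac{\pi j}{N}. \tag{5.1}$$

We take the smallest solution $q_j$. The $q_j$ then increase with $j$ and stay away from $0$ and $\pi$. The number of them in an interval $Q$ is $(N/\pi)\int_Q\mathcal K\,dq+O(1)$. Summation by parts gives $\sum_je^{2i\phi_j}=O(1)$, so the mean square of $\varrho_j$ is $\sigma^2[1+O(1/N)]$.

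**Statement 2.** *Let $k$ range over a compact set inside a band on which $f\neq0$. For every $\delta>0$, all sufficiently small $\sigma$, all $N$ and all such $k$,*

$$\big|\ln\|M_N(k)\|-N\gamma_0(k)\big|\le C\delta N\sigma^2+C_\delta. \tag{5.2}$$

The leading term agrees with the coupled-wave theory of chirped gratings [12,13]. What we need is the error bound. It is uniform in $k$ and $N$, and so it excludes resonances.

### A. Reduction to the resonant harmonic

Norms do not change if we interchange the Bloch waves, adjust their phases, or reverse the sign of $W_j$. We may therefore assume $0<\kappa\le\pi/2$ and $\beta=\tilde\beta>0$. Write $W_j=R(\kappa)e^{X(\phi_j)}$, where $X$ contains only the harmonics $e^{\pm i\phi}$.

Consider a change of basis $e^{Y(\phi_j)}$ with a small $Y\in su(1,1)$. Up to commutators, it replaces $X$ by

$$X(\phi)+Y(\phi)-R(-\kappa)\,Y(\phi+q)\,R(\kappa).$$

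A harmonic $e^{im\phi}$ can thus be removed from the diagonal by dividing by $1-e^{imq}$. It can be removed from the upper off-diagonal entry by dividing by $1-e^{i(mq-2\kappa)}$.

For both diagonal harmonics, and for the off-diagonal one with $m=-1$, these divisors are bounded below along the whole array. We remove these three harmonics and pass to the rotating basis $R(\phi_j/2)$. The cell matrix becomes

$$R(\Delta_j)\,e^{g\tau_1}(1+E_j),\qquad\Delta_j=\kappa-\frac{q_j}2,\qquad g=\frac{\sigma f}{\sqrt2}, \tag{5.3}$$

with $\|E_j\|\le C(\sigma^2+\sigma|q_{j+1}-q_j|)$. The last term comes from the dependence of $Y$ on $q$. Since $q_j$ is monotonic, it has a bounded sum.

Conjugation by $R(\Delta_j/2)$ turns the main factor of Eq. (5.3) into

$$\cosh g\cos\Delta_j+(\tau_1+it_j\tau_3)\sinh g,\qquad t_j=\frac{\sin\Delta_j}{\tanh g}. \tag{5.4}$$

For $|t_j|>1$ its eigenvalues have modulus one. For $|t_j|<1$ they are $e^{\pm\lambda_j}$, with $\sinh\lambda_j=\sqrt{1-t_j^2}\,\sinh g$.

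The eigenbasis of Eq. (5.4) is a smooth function of $t_j$ for $|t_j|\ne1$, and a smooth function of $1/t_j$ for $|t_j|\ge2$. Moreover, $t_j$ is monotonic in $j$. On the cells with $\big||t_j|-1\big|\ge\delta$, the eigenbasis, its inverse and its total variation are therefore bounded by $C_\delta$. For $|t_j|\ge2$ the bounds do not depend on $\delta$.

### B. Contributions of the cells

For small $\sigma$ we divide the cells into five groups. Each group consists of a bounded number of consecutive runs. Changes of basis within a run and at its ends add at most $C_\delta$ to the logarithm of its norm.

1. *Cells where $q_j$ is at distance at least $\delta$ from $2\kappa$, $\kappa$ and $\pi-\kappa$.* Here all first-order harmonics can be removed. The second-order terms contain only $m=0,\pm2$. A second change of basis removes them too, except for the diagonal mean, which is a pure phase. Each cell contributes at most $C_\delta\sigma^3$.
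2. *The other cells with $|t_j|\ge2$.* There are at most $C\delta N+C$ of them, and each contributes at most $C\sigma^2$.
3. *Cells with $1+\delta\le|t_j|<2$.* There are at most $C\sigma N+C$, and each contributes at most $C_\delta\sigma^2$.
4. *Cells with $\big||t_j|-1\big|<\delta$.* There are at most $C\delta\sigma N+C$. Directly from Eq. (5.3), each contributes at most $C\sigma$.
5. *Cells with $|t_j|\le1-\delta$.* They form a single run.

For small $\sigma$, the first four groups contribute at most $C\delta N\sigma^2+C_\delta$ in total. A unimodular $2\times2$ matrix has the same norm as its inverse. Hence these groups can neither raise nor lower $\ln\|M_N\|$ by more than this amount.

In the fifth group $|dq|=2g\,|dt|\,[1+O(g^2)]$. Using the continuity of $\mathcal K$, we obtain

$$\sum_j\lambda_j=\frac N\pi\,\mathcal K(2\kappa)\,2g^2\int_{-1}^1\sqrt{1-t^2}\,dt+O(\delta N\sigma^2+1)=N\gamma_0+O(\delta N\sigma^2+1). \tag{5.5}$$

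In its eigenbasis each cell has the matrix ${\rm diag}(e^{\lambda_j},e^{-\lambda_j})(1+E_j')$. The maximal row sum $e_j$ of $E_j'$ satisfies $e_j\le C_\delta(\sigma^2+|t_{j+1}-t_j|)$, so that $\sum e_j\le C_\delta(N\sigma^3+1)$. This gives the upper bound on $\ln\|M_N\|$ in Eq. (5.2).

The lower bound is trivial if $\mathcal K(2\kappa)\le\delta$, or if $N\sigma^2$ is below a constant depending on $\delta$. In the remaining case $|t_{j+1}-t_j|\le C/(\delta N\sigma)$, while $\lambda_j\ge c\sqrt\delta\,\sigma$. With that constant large and $\sigma$ small, we have $e_j\le\tanh\lambda_j$. Each cell then preserves the cone $|x_2|\le|x_1|$ of vectors $(x_1,x_2)$, and multiplies $|x_1|$ by at least $e^{\lambda_j}(1-e_j)$. Together with Eq. (5.5), this completes the proof of Eq. (5.2).

Physically, each frequency is reflected by one connected part of the array. A resonance would need two such parts with a state between them.

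## VI. POSITIONAL DISORDER

We now turn to homogeneous arrays. In Secs. VI A and VI B the disorder need not be weak, and the window need not be regular.

### A. Arbitrary homogeneous disorder

**Statement 3.** *Let $k_1\in I$ belong to $\Sigma$ or lie between two points of $\Sigma\cap I$. Then, with probability one,*

$$\liminf_{N\to\infty}\frac1N\ln\overline T_N\ge-\gamma(k_1). \tag{6.1}$$

For comparison, at the fixed point $k_1$ the exponent is $-2\gamma(k_1)$.

We begin with a uniform bound of the type given by Craig and Simon [19]. For real $k_0$ and $\eta>0$ there is a complex disk $U$ around $k_0$ with the following property. With probability one, for large $N$, the matrix of any $l$ consecutive cells among the first $N$ obeys

$$\sup_{k\in U}\ln\|M(k)\|\le l\,\gamma(k_0)+\eta N. \tag{6.2}$$

To see this, first choose $m$ and then $U$ so that $\langle\sup_U\ln\|M_m\|\rangle\le m[\gamma(k_0)+\eta/2]$. Split the product into blocks of $m$ cells, average over the $m$ possible offsets, and apply Birkhoff's theorem.

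Next, cut the sample in the middle of an air gap. Let $T_{1,2}$ be the transmittances of the two parts, and $r_{1,2}$ their reflection amplitudes as seen from the cut. Put

$$F=\frac{1+r_1r_2}{1-r_1r_2}.$$

The usual composition law $T_N=T_1T_2/|1-r_1r_2|^2$, together with $|r_i|^2=1-T_i$, gives the identity

$$T_N=\frac{T_1T_2}{T_1+T_2-T_1T_2}\,{\rm Re}\,F\;\ge\;\frac12\min(T_1,T_2)\,{\rm Re}\,F. \tag{6.3}$$

The prefactor is Ohm's law for the two parts. The measure $d\mathsf m={\rm Re}\,F\,dk$ is the local density of states at the cut. We need two of its properties.

First, Eq. (2.3) gives $|r_i|<1$ for ${\rm Im}\,k>0$. So $F$ is analytic there with positive real part, and $\mathsf m$ is its boundary measure. For the infinite array, $iF$ is the trace of the Weyl matrix, and the support of $\mathsf m$ is $\Sigma$ [17].

Second, $\mathsf m$ depends only weakly on remote cells. Adding a bar maps the unit disk of reflection amplitudes into itself. Adding an air gap multiplies the amplitude by a number of modulus at most $e^{-c\,{\rm Im}\,k}$. By the Schwarz–Pick lemma, the influence of remote cells on $F$ decays exponentially, uniformly over all arrays. Convergence of such functions $F$ implies weak convergence of their measures. Thus, for continuous $h$ of compact support, $\int h\,d\mathsf m$ is a uniformly continuous function of the spacings near the cut. It is also uniformly insensitive to remote cells and to remote ends of the sample.

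Suppose now that $k_1\in\Sigma$, and take $k_0=k_1$ in Eq. (6.2). Choose $0\le h\le1$ supported in $I\cap U$, with $h(k_1)>0$. For some $m_0>0$, the infinite array has $\int h\,d\mathsf m>2m_0$ with positive probability. By Birkhoff's theorem, for large $N$ there is a cut with this property within $\eta N$ cells of the middle of the sample. At that cut the finite sample has $\int h\,d\mathsf m>m_0$. Equations (2.2), (6.2) and (6.3) then give

$$\int_IT_N\,dk\ge\frac{m_0}2\exp\big[-(1+2\eta)N\gamma(k_1)-2\eta N\big].$$

Since $\eta$ is arbitrary, Eq. (6.1) follows in this case.

Suppose finally that $k_1$ lies in a spectral gap $(k_-,k_+)$ with $k_\pm\in\Sigma\cap I$. It suffices to show that $\min\gamma(k_\pm)\le\gamma(k_1)$.

Choose real unit vectors $e,e'$ such that $D(k)=e'\cdot M_N(k)e$ satisfies $|D(k_\pm)|\ge c\|M_N(k_\pm)\|$ at both edges. The function $D$ is real, entire and of exponential type. By Eq. (2.3) its zeros are real. They are the eigenvalues of the sample closed by the corresponding boundary conditions. Imposing these conditions changes the resolvent of the infinite array by an operator of rank at most four. So at most four zeros lie in the gap.

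Divide these zeros out and call the result $\tilde D$. By Hadamard's factorization, $\ln|\tilde D|$ is concave on $[k_-,k_+]$. Hence

$$|\tilde D(k_1)|\ge c\min\|M_N(k_\pm)\|.$$

On the other hand, the maximum principle on a circle around $k_1$ that avoids the four zeros gives $|\tilde D(k_1)|\le C\sup_U\|M_N\|$. Equations (2.4) and (6.2) now give the required inequality, and Statement 3 is proved.

The continuity of $\mathsf m$ has two further consequences, because the periodic array has ${\rm Re}\,F>0$ in its bands:

- If the $\varrho_j$ are uniformly small enough, $\Sigma$ meets any prescribed subinterval of a band.
- If arbitrarily long stretches of arbitrarily small $\varrho_j$ occur, $\Sigma$ contains the whole band. This is the case for the convolution method with a summable filter and uniformly distributed input.

### B. Disorder with fabrication errors

The bound (6.1) is sharp as soon as the spacings carry independent errors, however small. Let $\varrho_j=\varrho_j^0+\xi_j$, where $\varrho^0$ is any homogeneous sequence. The $\xi_j$ are independent of $\varrho^0$ and of each other. They have a common bounded density, supported on an interval shorter than $\pi/k_{\rm tot}$.

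Put $\gamma_I=\inf_I\gamma$. The modes falling in the window have the total transmittance

$$T_{\rm tot}=\sum_{k_n\in I}T_N(k_n).$$

**Statement 4.** *Let $I\subset\Sigma$. Then, with probability one,*

$$\frac1N\ln\overline T_N\to-\gamma_I,\qquad\frac1N\ln\sup_IT_N\to0. \tag{6.4}$$

*If the width $w$ tends to infinity with $N$, and $N^{-1}\ln w\to a\geq 0$, then*

$$\frac1N\ln T_{\rm tot}\to\begin{cases}-2(\gamma_I-a),&a\le\gamma_I,\\[2pt] a-\gamma_I,&a\ge\gamma_I.\end{cases} \tag{6.5}$$

*Spacing of the zeros.* We adapt the counting argument of Combes, Germinet and Klein [20], keeping $\varrho^0$ fixed. Let $D$ be one of the four entries of $M_N$, and let $I^+$ be a window containing the closure of $I$. Denote by $\nu$ the number of zeros of $D$ in an interval $Q\subset I^+$. We claim that

$$\langle\nu(\nu-1)\cdots(\nu-m+1)\rangle\le(CN|Q|)^m. \tag{6.6}$$

Write $(u,v)=P(\sin\theta,\cos\theta)$, and let $P_j$ be the constant amplitude in the $j$th gap. A zero of $D$ occurs when the final angle $\theta(L)$ takes a prescribed value modulo $\pi$. From Eq. (2.1),

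$$\frac{\partial\theta(L)}{\partial k}=\frac{\int(\varepsilon u^2+\mu v^2)\,dx}{P(L)^2},\qquad\frac{\partial\theta(L)}{\partial\xi_j}=\frac{kP_j^2}{P(L)^2}.$$

Each zero therefore moves monotonically with $\xi_j$, at a speed of at least $c\,p_j$, where $p_j=P_j^2/\sum_iP_i^2$. Let $\nu_j$ be the sum of the weights $p_j$ over the zeros in $Q$, so that $\nu=\sum_j\nu_j$.

Over the whole range of $\xi_j$, the angle $\theta(L)$ changes by less than $\pi$. This has two consequences. First, each $k\in Q$ is a zero for at most one value of $\xi_j$, and a change of variables gives $\int\nu_j\,d\xi_j\le C|Q|$. Second, $\nu-1\le\nu'$, where $\nu'$ is the count obtained when $\xi_j$ is replaced by an independent copy.

In the product $\nu_j(\nu-1)\cdots(\nu-m+1)$ we may thus replace $\nu-1$ by $\nu'$, and then average $\nu_j$ over $\xi_j$. Since $\nu'$ has the same distribution as $\nu$, summation over $j$ and induction on $m$ give Eq. (6.6).

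By the Borel–Cantelli lemma, the following hold with probability one for large $N$:

1. No two zeros of $D$ in $I^+$ are closer than $N^{-4}$. (Take $m=2$.)
2. Each interval of length $(\ln N)/N$ in $I^+$ contains at most $C\ln N$ zeros. (Take $m$ of order $\ln N$.)
3. No mode $k_n\in I$ lies within $N^{-3}/w$ of a zero. (Take $m=1$.)

*Upper bounds.* The entry $D$ is an even or odd entire function of exponential type with real zeros. So it is proportional to $\prod_l(1-k^2/\lambda_l^2)$ or to $k$ times this product, where $\lambda_l$ now denote its positive zeros. Since $|\theta'|\le Ck$, these satisfy $\lambda_l\ge cl/N$. For $k,k'\in I$ with $|k-k'|\le\delta$,

$$\ln\left|\frac{D(k')}{D(k)}\right|\le C+\sum_l\ln\left(1+\frac{|k'^2-k^2|}{|k^2-\lambda_l^2|}\right).$$

Let $\mathcal Z$ consist of the endpoints of $I^+$ and the zeros of all four entries in $I^+$. It has at most $CN$ points. The sum above splits into four parts:

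- The zeros outside $I^+$ contribute at most $C\delta N$.
- The nearest zero contributes at most $\ln[C/{\rm dist}(k,\mathcal Z)]$.
- The other zeros within $(\ln N)/N$ of $k$ contribute at most $C\ln^2N$, by properties 1 and 2.
- The remaining zeros contribute at most $CN\int_0^C\ln(1+C\delta/x)\,dx\le CN\delta\ln(1/\delta)$, by property 2.

Take $k'$ from a fixed finite $\delta$-net in $I$, where Eq. (2.4) applies, and let $D$ be the entry that is largest at $k'$. For any $\eta>0$, a small enough $\delta$ then gives, for large $N$ and all $k\in I$,

$$T_N(k)\le\min\left\{1,\frac{\Lambda^2}{{\rm dist}(k,\mathcal Z)^2}\right\},\qquad\Lambda=e^{-N(\gamma_I-\eta)}. \tag{6.7}$$

Integration shows that, for any interval $Q\subset I$,

$$\int_QT_N\,dk\le CN\Lambda\,\big(\sup_QT_N\big)^{1/2}. \tag{6.8}$$

Together with Statement 3, this proves the first limit in Eq. (6.4).

The spacing of the modes in $I$ is of order $1/w$. We sum Eq. (6.7) over the modes, using property 3 for the two modes nearest to each zero and comparing the rest with an integral. The result is

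$$T_{\rm tot}\le CN^7\min\{w\Lambda,\,w^2\Lambda^2\},$$

which is the upper bound in Eq. (6.5).

*Lower bounds.* Choose $k_0\in I$ with $\gamma(k_0)\le\gamma_I+\eta$, and an interval $Q\ni k_0$ whose closure lies in $I\cap U$. Statement 3 gives $\int_QT_N\,dk\ge e^{-N(\gamma_I+2\eta)}$. By Eq. (6.8), there is then a point $k_*\in Q$ with $\|M_N(k_*)\|\le e^{4\eta N}$. This proves the second limit in Eq. (6.4).

By Eq. (6.2) and Cauchy's estimate, near $k_*$ we have

$$\|M_N(k)\|\le e^{4\eta N}+|k-k_*|\,e^{N(\gamma_I+3\eta)}.$$

For $a\le\gamma_I$ we keep only the mode nearest to $k_*$, which lies within $C/w$ of it. For $a>\gamma_I$ we keep the modes within $e^{-N(\gamma_I+\eta)}$ of $k_*$; their number is of order $we^{-N(\gamma_I+\eta)}$. Letting $\eta\to0$ gives the lower bound in Eq. (6.5) in both cases. This completes the proof.

Thus, on the exponential scale, a correlation gap starts to conduct when the number of modes reaches $e^{L/L_{loc}}$. The fixed-frequency estimate would put this threshold at $e^{2L/L_{loc}}$. Note that for $a>0$ the structure is a wide stratified slab, rather than the narrow guide of Ref. [5].

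### C. Weak correlated disorder

To see what the best random design achieves, we need Eq. (3.4) as a rigorous lower bound on $\gamma$. The argument is the standard one [1,16], and we give it for completeness. Let

$$\varrho_j=\sigma\sum_{|l|\le m}G_l\,\omega_{j-l}+\xi_j. \tag{6.9}$$

The filter $G$ is fixed. All $\omega_j$ and $\xi_j$ are independent, with $\omega_j$ uniform on $[-\sqrt3,\sqrt3]$ and $\xi_j$ uniform on $[-\sigma^2,\sigma^2]$. Put $\mathcal K(q)=|\sum_lG_le^{iql}|^2$.

Take $k$ in a regular window, with phases chosen so that $\beta>0$. Follow a real solution, for which $|z_j|=1$. With $z=z_{j-1}$, Eqs. (4.2) and (4.3) give

$$\ln\left|\frac{\zeta_j}{\zeta_{j-1}}\right|={\rm Re}\Big[\beta s_jz+\tfrac12\beta s_j^2(\beta+2ipz-\beta z^2)\Big]+O(\sigma^3),$$

$$z_j=e^{2i\kappa}\big[z+s_j(\beta+2ipz-\beta z^2)\big]+O(\sigma^2).$$

Since $e^{2i\kappa}$ and $e^{4i\kappa}$ stay away from one, the averages of $z_j$ and $z_j^2$ along a long array are $O(\sigma)$.

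Iterate the second relation $2m$ times and insert it into the term $\beta s_jz$. The contribution $s_jz_{j-2m-1}$ has zero mean by independence. In the quadratic terms that still contain $z$, replace it by a phase factor times $z_{j-4m-1}$, with a total error $O(\sigma^3)$. The latter variable is independent of the factors $s$, so these terms average to $O(\sigma^3)$. What remains is

$$\frac{f^2}2\Big[\langle\varrho_0^2\rangle+2\sum_{r\ge1}\langle\varrho_0\varrho_r\rangle\cos2\kappa r\Big]=\gamma_0+O(\sigma^4).$$

No solution grows faster than $\|M_N\|$. Hence, uniformly on the window,

$$\gamma(k)\ge\gamma_0(k)-C_G\,\sigma^3. \tag{6.10}$$

## VII. OPTIMAL STOP BAND

We call an array *admissible* if $|\varrho_j|\le\sigma^{3/4}$ and the mean square of $\varrho_j$ is at most $\sigma^2$. For homogeneous arrays the mean is taken over the ensemble. The first condition serves only to make $\varrho_*^3$ negligible compared with $\sigma^2$.

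**Main result.** *Let $I$ be a regular window, let $\delta>0$, and let $\Gamma$ be given by Eq. (3.5). For all sufficiently small $\sigma$ the following hold, with $C$ independent of $N$ and $\sigma$.*

*(a) Every admissible array, of any length, satisfies*

$$\overline T_N\ge C^{-1}e^{-2(1+\delta)\Gamma N}.$$

*(b) For all large $N$ there is an admissible graded array (5.1) with*

$$\sup_IT_N\le C\,e^{-2(1-\delta)\Gamma N}.$$

*(c) Every admissible homogeneous array satisfies, with probability one for large $N$,*

$$\overline T_N\ge e^{-(1+\delta)\Gamma N}.$$

*(d) There is an admissible random array (6.9) that satisfies, with probability one for large $N$,*

$$\overline T_N\le e^{-(1-\delta)\Gamma N}.$$

*Its largest transmittance in $I$ is not exponentially small.*

In the proof we use the previous sections with a parameter $\delta'$ that is a small enough multiple of $\delta$.

For (a), Jensen's inequality and Eq. (2.2) give

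$$\int hT_N\,dk\ge\exp\Big(-2\int h\ln\|M_N\|\,dk\Big).$$

We then apply Eq. (4.5), in which $\varrho_*^3=\sigma^{9/4}\ll\Gamma$.

For (b), choose the power spectrum on the window as

$$\mathcal K(2\kappa(k))=(1-\delta')\,\frac{2\Gamma}{\sigma^2f^2(k)},\qquad k\in I. \tag{7.1}$$

The right side does not depend on $\sigma$. By Eq. (3.5), this choice uses the fraction $1-\delta'$ of the total weight. We place the rest outside the image of the window, keeping $\mathcal K$ continuous and zero near $0$ and $\pi$. Then $\gamma_0=(1-\delta')\Gamma$ throughout $I$. Reducing the amplitude by the factor $1-\delta'$ makes the array admissible for large $N$, and Eq. (5.2) gives the claim.

For (c), Eq. (4.6) provides a point $k_1$ in the support of $h$ with $\gamma(k_1)\le(1+2\delta')\Gamma$. For small $\sigma$, the spectrum meets $I$ on both sides of that support, as noted at the end of Sec. VI A. Statement 3 therefore applies.

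For (d), take the spectrum constructed in (b), and approximate its square root uniformly by a trigonometric polynomial with $\sum_lG_l^2<1$. For small $\sigma$ the array (6.9) is admissible and has $I\subset\Sigma$. By Eq. (6.10), $\gamma_I\ge(1-C\delta')\Gamma$. Both claims now follow from Eq. (6.4).

## VIII. CONCLUSIONS

We have found the deepest stop band that can be produced by weakly perturbing the spacings of identical bars in a stratified waveguide. A sum rule limits the attenuation exponent of any array to $2\Gamma$. A sinusoidal modulation whose wave number sweeps once through the required power spectrum reaches this limit at every frequency of the window.

Correlated disorder with the same power spectrum has the same attenuation at a typical frequency. However, a homogeneous sample has states near its middle, and these halve the exponent of the transmitted power. No choice of correlations removes the effect, and the best homogeneous array has the exponent $\Gamma$. Replacing it by the graded array doubles the depth of the gap in decibels, for the same bars and the same mean-square perturbation. It also removes the transmission peaks, and it squares the number of modes that the gap can block.

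The results have definite limits. The constant $\Gamma$ refers to weak perturbations, although Statements 3 and 4 hold at any strength. Parts (a) and (b) of the main result are informative as soon as $N\Gamma$ is large, whereas parts (c) and (d) concern the limit $N\to\infty$ at fixed $\sigma$. Absorption and mode mixing are not included. We therefore make no quantitative prediction for the 26-bar sample of Ref. [5]. Since the design (5.1) requires only moving the same bars, it could be tested in that setup.
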